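\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\newcommand{\RR}{\mathbb R}\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\TT}{\mathbb T}
\newcommand{\V}{\mathcal V}\newcommand{\R}{\mathcal R}
\newcommand{\N}{\mathcal N}\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\pp}{pp}\DeclareMathOperator{\ran}{Ran}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{corr}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\title{Magic angles occur only in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

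\begin{abstract}
We study exactly flat bands that can be reached by tuning finitely many parameters, for an open set of potentials. If $d\ne2$ and $U$ is a generic periodic potential on $\RR^d$ with prescribed crystalline symmetry, we show that no constant coefficient elliptic system coupled linearly to $U$ has a flat band. For $d=2$ the same holds unless the system contains a Cauchy--Riemann block. For massless Dirac models with no imposed crystalline symmetry, magic parameters exist if and only if there is such a block of rank at least two. In twisted bilayer graphene with generic potentials, anti-chiral tunnelling or unequal distortion of the Dirac cones removes all flat bands at all angles.
\end{abstract}
\maketitle

\section{Introduction}

When two crystals are stacked with a small twist or strain, their low-energy electrons are governed by a differential system with constant coefficients, perturbed by a matrix potential with the period of the moir\'e pattern. The best known example is the Bistritzer--MacDonald Hamiltonian of twisted bilayer graphene \cite{BM}. Tarnopolsky, Kruchkov and Vishwanath \cite{TKV} discovered that in its chiral limit a band becomes exactly flat at certain \emph{magic angles}. Flatness is one condition for each quasimomentum, and yet a single parameter suffices. The mechanism applies to all potentials with the right symmetries \cite{BEWZ}, and the first real magic angle was established in \cite{WL,BHZ}.

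Which other systems behave in this way? Becker and Wittsten \cite{BW} trace their work to the question, suggested by Vishwanath, whether moir\'e systems have flat bands in dimensions other than two. In one dimension exact flatness is impossible, and they obtained almost flat bands from a Bohr--Sommerfeld rule for systems. In three dimensions, magic parameters have been proposed in the weaker sense of a vanishing velocity \cite{Fu,WZD}. In two dimensions, Sheffer, Queiroz and Stern \cite{SQS} asked what characterizes the systems in which a few parameters flatten a band. Parameter counts within chiral families are given in \cite{SQS,SWLS}, and an abstract sufficient condition is due to Galkowski and Zworski \cite{GZ}.

Here we prove a necessary condition, valid for all elliptic systems and all crystalline symmetries. It differs from statements that a generic operator has no flat band, such as \cite{Kl,Gen}. A statement of that kind is also true of chiral graphene, since a generic angle is not magic. What must be shown is that flat bands have \emph{infinite} codimension, within a class of potentials that may be heavily constrained.

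Let $\TT^d=\RR^d/2\pi\ZZ^d$ and $D=-i\partial_x$. Other lattices reduce to this one by a linear change of variables. Fix a finite group $G$ of affine transformations of $\TT^d$ and a representation $\rho$ of $G$ on a finite-dimensional real vector space $\mathfrak v$. The potentials form the Banach space
\[
\V=\{U\in C(\TT^d;\mathfrak v):U(\gamma x)=\rho(\gamma)U(x),\ \gamma\in G\}.
\]
A \emph{model} is a pair $(P,\iota)$. Here $P(\xi)$ is an $N\times N$ matrix polynomial of positive degree which is elliptic, meaning that its top degree part is invertible on $\RR^d\setminus0$, and $\iota:\mathfrak v\to\CC^{N\times N}$ is real linear. The Hamiltonian
\begin{equation}\label{eq:H}
H=P(D)+\iota U(x)
\end{equation}
has a \emph{flat band} if it has a nontrivial kernel in $L^2_k:=e^{ik\cdot x}L^2(\TT^d)$ for every $k\in\RR^d$. The energy is absorbed in $P$. Self-adjointness, chiral symmetry and the vanishing of selected tunnelling terms are conditions on $P$ and $\iota$. Twisted periodicity and point symmetries, unitary or not, are encoded in $(G,\rho)$.

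\begin{defi}
A model is \emph{magic} if for some $p$ there is a nonempty open set of $(U_1,\dots,U_p)\in\V^p$ such that $P(D)+\sum_j\alpha_j\iota U_j$ has a flat band for some $\alpha\in\RR^p$.
\end{defi}

We call a subset of $\V$ \emph{thin} if it is covered by countably many closed sets $Z$ with the following property: there is a finite-dimensional space $\mathcal U\subset\V$ of trigonometric polynomials, each translate of which meets $Z$ in a Lebesgue null set. A thin set is meagre in every Fr\'echet space that embeds continuously in $\V$ and contains the trigonometric polynomials of $\V$. By Fubini's theorem, it has probability zero for a random Fourier series in $\V$ whose coefficients are independent and have densities.

\begin{thm}\label{thm:dim}
Let $d\neq2$. For every real analytic $U\in\V$ outside a thin set, and for every $U$ in a dense $G_\delta$ subset of $\V\cap C^\infty$, the operator \eqref{eq:H} has no flat band for any model $(P,\iota)$, of any size and order. In particular, no model is magic.
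\end{thm}

The exceptional set does not depend on the model. Once $U$ is chosen, one may tune the energy, the angle, the strain, the velocities and the number of layers, and no band becomes flat. All self-adjoint operators so obtained have purely absolutely continuous spectrum, see \cite{Ku}.

\begin{rmk}
An exceptional set is needed. Let $H_2$ be the chiral Hamiltonian at a magic angle, and let $J$ be the constant involution that anticommutes with it. Then $H_{d+2}=H_2\otimes1+J\otimes H_d$ defines Dirac operators with flat bands in all even dimensions.
\end{rmk}

\subsection{Cauchy--Riemann blocks}
To say what is special about $d=2$ we split a model into irreducible pieces.

\begin{defi}
A \emph{block} $(g,\iota)$ consists of nonzero finite-dimensional complex spaces $E,F$, a real linear map $\iota:\mathfrak v\to\Hom(E,F)$, and a rational function $g=Q/q$ with values in $\Hom(F,E)$, where $q$ is a scalar elliptic polynomial and $\deg Q<\deg q$. It is \emph{irreducible} if the only pairs of subspaces with
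\begin{equation}\label{eq:inv}
(\iota v)E'\subset F',\qquad g(\xi)F'\subset E'\qquad\text{for all }v,\xi
\end{equation}
are $(0,0)$ and $(E,F)$. An irreducible block is \emph{Cauchy--Riemann} if $d=2$ and the top degree part of the least common denominator of $g$ is a power of one linear form $\ell$.
\end{defi}

In the last case $\ell(D)$ is a multiple of $\partial_{\bar z}$ for some linear complex coordinate $z$. The \emph{blocks of a model} are obtained from $(-P^{-1},\iota)$ by choosing a maximal chain of pairs \eqref{eq:inv} and taking successive quotients. Quotients with $E=0$ or $F=0$ are discarded. By the Jordan--H\"older theorem the result does not depend on the chain.

A block is \emph{flat at $U$} if $1-g(D)\iota U$ has a kernel in $L^2_k$ for all $k$ for which it is defined. A model has a flat band exactly when one of its blocks is flat (Lemma \ref{lem:blocks}). Our main result is the following.

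\begin{thm}\label{thm:main}
Let $d\ge1$. For every real analytic $U\in\V$ outside a thin set, each irreducible block that is flat at $U$ is Cauchy--Riemann. The conclusions of Theorem \ref{thm:dim} hold for $d=2$ for all models without Cauchy--Riemann blocks.
\end{thm}

For Dirac operators there is a converse. We say that $P$ is of \emph{Dirac type} if $d=2$ and $P=C_1\diag(\ell_1,\dots,\ell_N)C_2+C_0$, with linear forms $\ell_j$ and constant matrices $C_j$. This allows any number of anisotropic cones, masses and constant interlayer couplings. We call $P$ \emph{massless} if $C_0=0$.

\begin{thm}\label{thm:CR}
Let $P$ be of Dirac type.
\begin{enumerate}
\item The potentials at which a given Cauchy--Riemann block of $(P,\iota)$ is flat are the common zeros of finitely many analytic functions on $\V$.
\item If $P$ is massless and $G$ is trivial, then $(P,\iota)$ is magic if and only if it has a Cauchy--Riemann block with $\dim E\ge2$.
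\end{enumerate}
\end{thm}

Part (1) expresses the theta function mechanism of \cite{TKV,BEWZ} in terms of unstable holomorphic bundles, whose finite codimension is classical \cite{AB}.

\subsection{Model Hamiltonians}
Let $\ell_1,\ell_2$ be elliptic linear forms on $\RR^2$, describing the Dirac cones of two possibly strained layers. For $\alpha,\lambda\in\RR$ consider
\begin{equation}\label{eq:BM}
\begin{gathered}
H=\begin{pmatrix}\lambda C&\mathcal D^*\\ \mathcal D&\lambda C\end{pmatrix},\qquad
C=\begin{pmatrix}0&U_{\rm ac}\\ \overline{U_{\rm ac}}&0\end{pmatrix},\\
\mathcal D=\begin{pmatrix}\ell_1(D)&\alpha U_{\rm c}(x)\\ \alpha U_{\rm c}(-x)&\ell_2(D)\end{pmatrix}.
\end{gathered}
\end{equation}
The chiral and anti-chiral potentials $U_{\rm c},U_{\rm ac}$ are taken to have the translation, rotation and reflection symmetries listed in \cite[\S2.1]{Zw}. This is of the form \eqref{eq:H} with $\mathfrak v=\CC^3$ and $U=(U_{\rm c}(x),U_{\rm c}(-x),U_{\rm ac}(x))$.

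\begin{corr}\label{cor:models}
Let $d=2$. The following hold for all real analytic potentials outside a thin set.
\begin{enumerate}
\item If $\alpha\ne0$ and \eqref{eq:BM} has a flat band at some energy, then that energy is zero, $\lambda=0$, and $\ell_1,\ell_2$ are proportional.
\item If $q_1,\dots,q_N$ are real elliptic quadratic polynomials, then $\diag(q_j(D))+\iota U$ has no flat band at any real energy, for any $\iota$.
\end{enumerate}
\end{corr}

Part (2) covers the usual continuum models of twisted semiconductors. Part (1) concerns Zworski's Open Problem 3 in \cite{Zw}, which asks whether $\lambda\ne0$ excludes flat bands. Huang and Stubbs \cite{HS} found potentials for which it does not. For other potentials, at a simple magic $\alpha$, they exclude flat central bands outside a discrete set of $\lambda$. The results of \cite{BQ} do so outside a null set of $(\alpha,\lambda)$. Corollary \ref{cor:models} shows that for generic potentials there are no exceptional couplings with $\alpha\lambda\ne0$.

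\subsection{Method and open questions}
We perturb a flat block by waves $e^{i\theta_j\cdot x/h}f_j(x)$ with $\sum\theta_j=0$. In the semiclassical limit $h\to0$ their joint effect is that of a differential operator. Unless the block is Cauchy--Riemann, we obtain in this way every differential operator that the symmetries allow. Such operators distinguish between any finite number of generic quasimomenta, which therefore impose independent conditions. The dimension enters through the fact that, for $d\ne2$, a nonconstant elliptic polynomial cannot be constant in a complex direction.

Our results do not decide whether a given trigonometric polynomial produces a flat band. We prove sufficiency only in the setting of Theorem \ref{thm:CR}(2). Cauchy--Riemann blocks that are not functions of $\ell$ alone, such as $g=(\ell^2+\bar\ell)^{-1}$, are also left open.

\subsection*{Outline of the article}
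Section \ref{sec:prelim} sets up the equations satisfied by a flat block. Section \ref{sec:codim} contains the semiclassical argument and the proofs of Theorems \ref{thm:dim} and \ref{thm:main}. Section \ref{sec:CR} treats two-dimensional models. Two algebraic lemmas used in Section \ref{sec:codim} are proved in Appendix \ref{sec:aux}.

\section{Blocks and their Green functions}\label{sec:prelim}

\subsection*{Notation}
A subscript $\CC$ denotes complexification, and $\iota$ is extended complex linearly to $\mathfrak v_\CC$. We call $k\in\CC^d$ \emph{admissible} if $q$ has no zero on $k+\ZZ^d$. By ellipticity, the admissible $k$ form the complement of a locally finite union of hypersurfaces, which is connected. For such $k$, the multiplier $g(D)$ on $L_k^2$ has order at most $-1$. The regularized determinant
\[
\Delta(k,U)=\det\nolimits_{d+1}(1-g(D)\iota U)
\]
is therefore defined, and it is holomorphic in $k$ and $U\in\V_\CC$. Flatness at $U$ means that $\Delta(\cdot,U)\equiv0$.

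\begin{lemm}\label{lem:blocks}
The operator \eqref{eq:H} has a flat band if and only if one of its blocks is flat at $U$. If $d=1$, no block is flat.
\end{lemm}

\begin{proof}
For admissible $k$ the operator $P(D)^{-1}H$ is block triangular, so its determinant is the product of those of the blocks. The product vanishes for all real admissible $k$ if and only if one factor vanishes identically. The real admissible $k$ are dense, and the set of $k$ at which $H$ has a kernel is closed. This proves the first claim.

Elements of $\ker(1-g(D)\iota U)$ solve the elliptic system
\begin{equation}\label{eq:pde}
q(D)\psi=Q(D)(\iota U\psi).
\end{equation}
For $d=1$ its solution space is finite-dimensional, so only finitely many $k$ modulo $\ZZ$ occur.
\end{proof}

From now on $d\ge2$.

\subsection{A Grushin problem}\label{ss:grushin}
For fixed $E$, $F$ and $\deg q$, the triples $\beta=(q,Q,\iota)$ form an open subset $\mathscr B$ of a finite-dimensional complex vector space. Let $\mu(\beta,U)$ be the minimum of $\dim\ker(1-g(D)\iota U)$ over real admissible $k$. It is attained on a nonempty open set of $k$.

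Fix $\beta_0=(q,Q,\iota)$ and a real analytic $U_0\in\V$ with $\mu_0=\mu(\beta_0,U_0)\ge1$. Put $W=\iota U_0$. On $L_k^2$, the Green function
\[
\mathcal G_k(z)=(1-zg(D)W)^{-1}g(D)=g(D)(1-zWg(D))^{-1}
\]
is meromorphic in $z$. It has a pole at $z=1$, because $(1-zg(D)W)^{-1}=1+z\mathcal G_k(z)W$. Let $K_k\ne0$ be its leading Laurent coefficient there. It has finite rank and satisfies
\begin{equation}\label{eq:K}
K_k=g(D)WK_k=K_kWg(D).
\end{equation}
By analytic elliptic regularity for \eqref{eq:pde} and for the transposed system, its kernel $K_k(x,y)$ is real analytic on $\RR^{2d}$. It has quasimomentum $k$ in $x$ and depends only on $k$ modulo $\ZZ^d$. All this applies to every $k\in\CC^d$ such that $g$ is regular on $k+\ZZ^d$.

Now let $k$ be real and admissible, and suppose that $A=1-g(D)W$ has a kernel of dimension $\mu_0$ in $L^2_k$. Let $A^+$ be its Moore--Penrose inverse. For $(\beta,U)\in\mathscr B\times\V_\CC$ near $(\beta_0,U_0)$, write the corresponding operator as $A-\delta$ and define the holomorphic function
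\[
S_k(\beta,U)=\tr\big[K_kW\delta(1-A^+\delta)^{-1}\big].
\]
It is a linear functional of the effective Hamiltonian of a Grushin problem, cf.\ \cite{SZ}.

\begin{lemm}\label{lem:S}
If $\mu(\beta,U)\ge\mu_0$, then $S_k(\beta,U)=0$. Moreover, with $\Gamma_k=A^+g(D)$,
\begin{equation}\label{eq:taylor}
S_k(\beta_0,U_0+V)=\sum_{n\ge0}\tr\big[K_k\,\iota V(\Gamma_k\,\iota V)^n\big].
\end{equation}
\end{lemm}

\begin{proof}
The invertible operator $1-A^+\delta$ maps $\ker(A-\delta)$ into $\ker A$, and by the assumption it maps it onto $\ker A$. Since $\delta u=Au$ on $\ker(A-\delta)$, the operator $\delta(1-A^+\delta)^{-1}$ maps $\ker A$ into $\ran A$. By \eqref{eq:K}, $K_kWA=0$ and $AK_k=0$. The operator under the trace thus has range in $\ker A$ and vanishes on $\ker A$, so its trace is zero. For \eqref{eq:taylor}, use $\delta=g(D)\iota V$ and \eqref{eq:K}.
\end{proof}

\subsection{Expansions at high frequency}
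Let $\R$ be the span of the homogeneous rational functions on $\CC^d$ that have negative degree and an elliptic denominator. For $d=2$, let $\R_\ell\subset\R$ consist of the functions whose denominator is a power of the linear form $\ell$. We regard $\R^{\otimes n}$ as a space of functions of $(\eta_1,\dots,\eta_n)$, graded by total degree, and put
\[
\N_n=0\quad(d\ge3),\qquad \N_n=\sum_\ell\R_\ell^{\otimes n}\quad(d=2).
\]
A \emph{functional} on $\R^{\otimes n}$ means a linear form that vanishes in all but finitely many degrees. Functionals can be applied to formal series of decreasing degree.

Expansion at $\eta=\infty$ turns $g(\xi+\eta)$ into such a series, with coefficients polynomial in $\xi$. Hence
\[
\Gamma(\eta)=\sum_{l\ge0}(g(D+\eta)W)^lg(D+\eta)
\]
is a formal series whose coefficients are differential operators, and
\begin{equation}\label{eq:invert}
g(D+\eta)=\sum_{l\ge0}(-\Gamma(\eta)W)^l\,\Gamma(\eta).
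\end{equation}
The operator $A^+$ differs from a parametrix of $A$ by a smoothing operator. Thus $\Gamma_k$ is pseudodifferential, and $\Gamma_k\sim\sum_l(g(D)W)^lg(D)$. For a smooth $a$ supported in a small ball and $\eta\in\RR^d\setminus0$, it follows that
\begin{equation}\label{eq:wkb}
\Gamma_k(e^{i\eta\cdot x/h}a)\sim e^{i\eta\cdot x/h}\,\Gamma(\eta/h)a,\qquad h\to0.
\end{equation}
This holds in $C^\infty$, uniformly for $a$ in bounded sets.

\subsection{Conjugate blocks}
Let $\widehat G=G\times\{+,-\}$, and let $L_\gamma$ be the linear part of $\gamma\in G$. For $\sigma=(\gamma,+)$ put
\[
g^\sigma(\xi)=g(L_\gamma^{-T}\xi),\qquad\iota^\sigma=\iota\rho(\gamma),\qquad\sigma k=L_\gamma^Tk.
\]
Pullback by $\gamma$ carries the block $(g,\iota)$ at $U_0$, with quasimomentum $k$, to the block $(g^\sigma,\iota^\sigma)$ at $U_0$, with quasimomentum $\sigma k$. For $\sigma=(\gamma,-)$ we also transpose:
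\[
g^\sigma(\xi)=g(-L_\gamma^{-T}\xi)^T,\qquad\iota^\sigma v=(\iota\rho(\gamma)v)^T,\qquad\sigma k=-L_\gamma^Tk.
\]
We write $E_\sigma,F_\sigma,K^\sigma_k,\Gamma^\sigma(\eta)$ for the objects attached to these blocks, and put $1=(\mathrm{id},+)$. Transposition changes the sign of $\sigma$ in $K^\sigma_{\sigma k}$. In $\Gamma^\sigma(\eta)$ it changes the signs of both $\sigma$ and $\eta$. If a block is irreducible and not Cauchy--Riemann, then so are its conjugates.

\section{Flat bands of infinite codimension}\label{sec:codim}

We keep the notation of \S\ref{ss:grushin}. The following local result is the core of the article.

\begin{thm}\label{thm:local}
Suppose that $\beta_0$ is irreducible and not Cauchy--Riemann. For each $M$ there are $k_1,\dots,k_M$ and an $M$-dimensional space $\mathcal U\subset\V$ of trigonometric polynomials such that $0$ is an isolated zero of
\[
\mathcal U_\CC\ni V\longmapsto S(\beta_0,U_0+V),\qquad S=(S_{k_1},\dots,S_{k_M}).
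\]
In particular, every small nonzero $V\in\mathcal U$ lowers the multiplicity $\mu$.
\end{thm}

\subsection{Oscillating perturbations}
Choose a small ball $\Omega\subset\TT^d$ whose images under $G$ have disjoint closures. For $f\in C_c^\infty(\Omega;\mathfrak v_\CC)$, let $[f]\in\V_\CC$ be its equivariant extension supported in $G\Omega$. For $f_0,\dots,f_n$ of this kind, define the formal series
\[
T_k(f_0,\dots,f_n;\eta)=\sum_{\sigma\in\widehat G}\tr\big[K^\sigma_{\sigma k}\,\iota^\sigma f_n\,\Gamma^\sigma(\eta_n)\cdots\iota^\sigma f_1\,\Gamma^\sigma(\eta_1)\,\iota^\sigma f_0\big].
\]
Given $\theta_0,\dots,\theta_n$ and an ordering $\pi$ of $\{0,\dots,n\}$, let
\[
\eta^\pi_j=\theta_{\pi(0)}+\dots+\theta_{\pi(j-1)},\qquad1\le j\le n.
\]
We write $S_k^{(r)}$ for the $r$th derivative of $S_k$ in $U$ at $(\beta_0,U_0)$.

\begin{lemm}\label{lem:osc}
Let $V_j=[e^{i\theta_j\cdot x/h}f_j]$ with $\theta_j\in\RR^d$, $0\le j\le n$. If $\sum\theta_j\ne0$, then $S_k^{(n+1)}(V_0,\dots,V_n)=\OO(h^\infty)$. If $n\ge1$, $\sum\theta_j=0$ and no proper subsum vanishes, then
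\begin{equation}\label{eq:res}
S_k^{(n+1)}(V_0,\dots,V_n)\sim\frac12\sum_\pi T_k(f_{\pi(0)},\dots,f_{\pi(n)};\eta^\pi/h).
\end{equation}
Each ordering contributes the same term to \eqref{eq:res} as its reverse.
\end{lemm}

\begin{proof}
By \eqref{eq:taylor} the derivative is $\sum_\pi\tr[K_k\iota V_{\pi(n)}\Gamma_k\cdots\Gamma_k\iota V_{\pi(0)}]$. Write $K_k$ as a finite sum of rank one operators with smooth kernels, and apply the factors from right to left using \eqref{eq:wkb}. When the accumulated frequency $\eta$ is zero, the result is bounded in $C^\infty$. When $\eta\ne0$, it is modulo $\OO(h^\infty)$ a sum over $\gamma$ of WKB states supported in $\gamma\Omega$, with phase $\eta\cdot\gamma^{-1}x/h$ and amplitude bounded in $C^\infty$. Both statements follow by induction, since the balls are disjoint.

Nonstationary phase now gives the first claim. In the second case \eqref{eq:wkb} applies at each step. Pulling back from $\gamma\Omega$ to $\Omega$ gives the terms of $T_k$ with $\sigma=(\gamma,+)$. Reversing $\pi$ replaces $\eta^\pi_j$ by $-\eta^\pi_{n+1-j}$. By transposition, the term indexed by $(\gamma,+)$ and $\pi$ therefore equals the term indexed by $(\gamma,-)$ and the reverse of $\pi$. This proves \eqref{eq:res} and the last claim.
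\end{proof}

We call data $a=(f_j,\theta_j)_{j=0}^n$ as in the second case a \emph{packet}, of length $r_a=n+1$. Given $k_1,\dots,k_M$, we put
\[
\Phi_a(h)=S^{(n+1)}(V_0,\dots,V_n)\sim\sum_{l\ge1}h^l\varphi_l(a),\qquad\varphi_l(a)\in\CC^M.
\]
The coefficient $\varphi_l(a)$ is continuous in the frequencies and homogeneous of degree $-l$.

\subsection{Independence of the quasimomenta}
We need two algebraic facts, proved in Appendix \ref{sec:aux}. The first limits cancellation between orderings in \eqref{eq:res}.

\begin{lemm}\label{lem:sep}
Let $n\ge1$, and let $F_\pi\in\R^{\otimes n}$ be given for each ordering $\pi$ of $\{0,\dots,n\}$. Suppose that, on $\{\theta\in(\CC^d)^{n+1}:\sum\theta_j=0\}$, the function $F_\pi(\eta^\pi)$ is unchanged when $\pi$ is reversed, and $\sum_\pi F_\pi(\eta^\pi)=0$. Then $F_\pi\in\N_n$ for all $\pi$.
\end{lemm}

The second describes what a single ordering produces. Let $\mathfrak b$ be the span of the families of matrix polynomials $(b^\sigma)_{\sigma\in\widehat G}$ of the form
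\begin{equation}\label{eq:words}
b^\sigma(\xi)=\Lambda\big[\iota^\sigma v_n\,g^\sigma(\xi+\eta_n)\cdots\iota^\sigma v_1\,g^\sigma(\xi+\eta_1)\,\iota^\sigma v_0\big],
\end{equation}
where $n\ge1$, $v_j\in\mathfrak v$, and $\Lambda$ is a functional on $\R^{\otimes n}$ that vanishes on $\N_n$.

\begin{lemm}\label{lem:alg}
Let $(g,\iota)$ be irreducible and not Cauchy--Riemann. There is a subset $I\subset\widehat G$ containing $1$, and for $\sigma\in I$ there are vectors $\kappa_\sigma\in\CC^d$ and identifications $E_\sigma\simeq E$, $F_\sigma\simeq F$, under which
\[
\iota^\sigma=\iota,\qquad g^\sigma(\xi)=g(\xi+\kappa_\sigma),\qquad\kappa_1=0.
\]
For every $b\in\Hom(E,F)[\xi]$, the space $\mathfrak b$ contains the family equal to $b(\xi+\kappa_\sigma)$ for $\sigma\in I$ and to $0$ for $\sigma\notin I$.
\end{lemm}

Choose real $k_1,\dots,k_M$ in the open set where $\mu_0$ is attained, such that
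\begin{equation}\label{eq:generic}
\sigma k_j+\kappa_\sigma-k_i\notin\ZZ^d\qquad\text{for }i\ne j,\ \sigma\in I.
\end{equation}
This excludes only a null set.

\begin{prop}\label{prop:span}
The vectors $\varphi_l(a)$, as $l$ and $a$ vary, span $\CC^M$.
\end{prop}

\begin{proof}
Suppose that $c\in\CC^M$ annihilates them, and put $T=\sum c_iT_{k_i}$. Then $\sum_\pi T(f_{\pi(0)},\dots,f_{\pi(n)};\eta^\pi)$ vanishes in each degree for generic real frequencies with sum zero, hence identically. By Lemma \ref{lem:sep}, each homogeneous term of $T(f_0,\dots,f_n;\cdot)$ lies in $\N_n$. This holds for all $n\ge1$ and all $f_j$.

The same is true when each $\Gamma^\sigma(\eta_j)$ is replaced by $g^\sigma(D+\eta_j)$. Indeed, \eqref{eq:invert} expresses the new series through old ones with more arguments. The additional arguments equal $\chi U_0$, where $\chi\in C_c^\infty(\Omega)$ is $1$ near the supports of the $f_j$, and some adjacent variables $\eta_j$ are set equal. Setting variables equal maps $\N_{n'}$ into $\N_n$, and each degree receives finitely many contributions.

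Take $f_n=fv_n$ with $f\in C_c^\infty(\Omega)$, and $f_j=\chi v_j$ for $j<n$, where now $\chi=1$ near the support of $f$. Applying $\Lambda$ gives
\[
\sum_ic_i\sum_\sigma\tr\big[K^\sigma_{\sigma k_i}\,f\,b^\sigma(D)\big]=0,\qquad(b^\sigma)\in\mathfrak b.
\]
Use the families from Lemma \ref{lem:alg}. For $\sigma\in I$, conjugation by $e^{i\kappa_\sigma\cdot x}$ takes $g^\sigma(D)$, $b^\sigma(D)$ and $K^\sigma_{k}$ to $g(D)$, $b(D)$ and $K_{k+\kappa_\sigma}$. Hence the kernel
\[
K(x,y)=\sum_ic_i\sum_{\sigma\in I}K_{\sigma k_i+\kappa_\sigma}(x,y)
\]
satisfies $\tr[b(D_x)K(x,y)]|_{x=y}=0$ for all $y\in\Omega$ and all matrix polynomials $b$. Since $K$ is real analytic, it vanishes on $\RR^{2d}$.

Nonzero functions with distinct quasimomenta are linearly independent. By \eqref{eq:generic}, the part of $K$ with quasimomentum $k_i$ is a positive integer multiple of $c_iK_{k_i}$. Thus $c=0$.
\end{proof}

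\begin{proof}[Proof of Theorem \ref{thm:local}]
\emph{Step 1.} Choose $J$ so that the spaces $Y_l=\operatorname{span}_a\varphi_l(a)$, $l\le J$, span $\CC^M$. Dilation of the frequencies shows that the vectors $(\varphi_1(a),\dots,\varphi_J(a))$ span $Y_1\oplus\dots\oplus Y_J$. Choose finitely many packets that give a basis of this space. They still give one after a small change of frequencies.

Take $M$ slightly changed copies $\mathscr A_1,\dots,\mathscr A_M$ of this collection. We choose them so that every integer relation among all the frequencies is a combination of the relations $\sum_j\theta_{a,j}=0$. Write the $i$th standard basis vector of $\CC^M$ as $e_i=\sum_{l\le J}y_l$ with $y_l\in Y_l$, and solve
\[
\sum_{a\in\mathscr A_i}w_a(h)\varphi_l(a)=h^{-l}y_l,\qquad l\le J.
\]
Then $w_a=\OO(h^{-J})$ and $\sum_{a\in\mathscr A_i}w_a\Phi_a=e_i+\OO(h)$.

\emph{Step 2.} Let $R$ be a common multiple of the lengths $r_a$, and let $\varepsilon=h^{(R+1)J+R}$. For $t$ in the closed unit polydisc of $\CC^M$, and any fixed choice of roots, put
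\[
V_h(t)=\sum_{i=1}^M\sum_{a\in\mathscr A_i}(\varepsilon w_a)^{1/r_a}\,t_i^{R/r_a}\sum_jV_{a,j}.
\]
This is a polynomial in $t$ that vanishes at $0$. Expand $S(\beta_0,U_0+V_h(t))$ in the coefficients of the waves $V_{a,j}$. The waves are bounded in $\V_\CC$, so Cauchy estimates hold uniformly in $h$.

Give the coefficient of $V_{a,j}$ the weight $1/r_a$. The monomials of weight greater than one sum to $\OO((\varepsilon h^{-J})^{1+1/R})=\OO(\varepsilon h)$. There are finitely many monomials of weight at most one. By Lemma \ref{lem:osc} and the choice of frequencies, each contributes $\OO(h^\infty)$ unless it consists of exactly one complete packet $a\in\mathscr A_i$. In that case it contributes $\varepsilon w_at_i^R\Phi_a$. Therefore
\[
\varepsilon^{-1}S(\beta_0,U_0+V_h(t))=(t_1^R,\dots,t_M^R)+\OO(h).
\]

\emph{Step 3.} Fix $h$ so small that the left side has no zero on the boundary of the polydisc. This persists when the $V_{a,j}$ are replaced by nearby trigonometric polynomials in $\V_\CC$. These lie in $\mathcal U'_\CC$ for some finite-dimensional space $\mathcal U'\subset\V$ of trigonometric polynomials. The zeros in the polydisc form a compact analytic set, so $t=0$ is an isolated zero.

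Let $X$ be the zero set of $S(\beta_0,U_0+\cdot)$ in $\mathcal U'_\CC$. The local codimension of an analytic set cannot increase under a holomorphic preimage \cite{Ch}, so $X$ has codimension at least $M$ at $0$. A generic $M$-plane then meets the tangent cone of $X$ only at $0$. This is a nonempty Zariski open condition, so the plane can be taken to be $\mathcal U_\CC$ with $\mathcal U\subset\mathcal U'$. The last assertion follows from Lemma \ref{lem:S}.
\end{proof}

\subsection{Generic potentials}

\begin{proof}[Proof of Theorems \ref{thm:dim} and \ref{thm:main}]
By Lemma \ref{lem:blocks} we may assume $d\ge2$. There are countably many spaces $\mathscr B$ and values $\mu_0\ge1$. Fix one of each. Let $\mathcal Z$ be the set of $(\beta,U)$ with $\beta$ irreducible and not Cauchy--Riemann, $U\in\V$ real analytic, and $\mu(\beta,U)=\mu_0$. We must show that its projection to $\V$ is thin. By separability it suffices to do this near each $(\beta_0,U_0)\in\mathcal Z$.

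Apply Theorem \ref{thm:local} with $M>2\dim_\CC\mathscr B$. There are $r>2r'>0$ such that, for all $\beta$ and $U$ within distance $r'$ of $\beta_0$ and $U_0$, the map $V\mapsto S(\beta,U+V)$ has no zero on the sphere $\|V\|=r$ of $\mathcal U_\CC$. It then has finitely many zeros inside. For fixed $U$, the zeros $(\beta,V)$ thus lie in an analytic set of real dimension at most $2\dim_\CC\mathscr B<M$. The projection of this set to $\mathcal U_\CC$ meets $\mathcal U\simeq\RR^M$ in a null set. Hence the closed set
\[
\{U\in\V:\|U-U_0\|\le r',\ S(\beta,U)=0\text{ for some }|\beta-\beta_0|\le r'\}
\]
meets every translate of $\mathcal U$ in a null set. By Lemma \ref{lem:S} it contains the projection of a neighbourhood of $(\beta_0,U_0)$ in $\mathcal Z$. With Lemma \ref{lem:blocks}, this proves the assertions about analytic potentials.

The models of a given size and order without Cauchy--Riemann blocks form a semialgebraic set, which is a countable union of compact sets. Having a flat band is a closed condition on $(P,\iota,U)$. The smooth $U$ for which no such model has a flat band therefore form a $G_\delta$ set. It is dense, since it contains all analytic potentials outside a thin set.

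Finally, apply the result to the representation $\mathfrak v^p$, whose space of potentials is $\V^p$, and to the maps $\iota_\alpha(v_1,\dots,v_p)=\sum\alpha_j\iota v_j$. For $\alpha\ne0$ these have the same range as $\iota$, hence the same invariant pairs. For $\alpha=0$ there is no flat band. So for a dense set of $(U_1,\dots,U_p)$, only Cauchy--Riemann blocks can be flat at any $\sum\alpha_jU_j$. A model without such blocks is therefore not magic.
\end{proof}

\section{Moir\'e lattices in two dimensions}\label{sec:CR}

\subsection{Dirac models}

\begin{proof}[Proof of Theorem \ref{thm:CR}(1)]
We first show that $g$ is a function of $\ell$ alone. There is a constant $C$ such that $P^{-1}$, and hence $g$, is regular and bounded on the subset of $\CC^2$ where all $|\ell_j|\ge C$. On the polar curve of $g$ we have $\ell(\xi)=o(|\xi|)$. The $\ell_j$ not proportional to $\ell$ therefore tend to infinity along it, which forces $\ell$ to be bounded on it. The curve is thus a union of lines $\ell=\text{const}$. If $\ell(v)=0$, it follows that $g(\xi+tv)$ is a polynomial in $t$. For large $|\ell(\xi)|$ it is bounded as $t\to\infty$, so it is constant.

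By partial fractions, $g=B_1(\ell-B_0)^{-1}B_2$ with constant matrices, where $B_0$ has some size $r$. For generic $k$, the operator $1-g(D)\iota U$ has a kernel if and only if
\begin{equation}\label{eq:dbar}
\ell(D)-B_0-B_2(\iota U)B_1
\end{equation}
has one. This operator defines a holomorphic bundle $\mathcal E$ of rank $r$ and degree zero on an elliptic curve. Its kernel in $L_k^2$ is $H^0(\mathcal E\otimes\mathcal L_k)$, where $k\mapsto\mathcal L_k$ is a bijection from $\RR^2/\ZZ^2$ to the line bundles of degree zero.

If $\mathcal E$ has a subbundle of positive degree, all these kernels are nonzero by Riemann--Roch. Otherwise $\mathcal E$ is semistable. Then each $k$ with a nonzero kernel gives a Jordan--H\"older factor $\mathcal L_k^{-1}$, so there are at most $r$ such $k$. Flatness is therefore equivalent to $\Delta(k_j,U)=0$ at $r+1$ fixed generic points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CR}(2)]
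By homogeneity a Cauchy--Riemann block has $g=g_0/\ell$. The pairs $(0,\ker g_0)$ and $(\ran g_0,F)$ are invariant, so $g_0$ is invertible. With $\bar\partial=i\ell(D)$, the operator \eqref{eq:dbar} becomes $\bar\partial+A$ on $E$, where $A=-ig_0\iota U$. If $\dim E=1$ the bundle is semistable and the block is never flat. Necessity now follows from the last paragraph of Section \ref{sec:codim}.

Suppose that $\dim E\ge2$. Adding a scalar function to $A$ twists $\mathcal E$ by a line bundle of degree zero, which does not affect flatness. We may therefore replace $A$ by its traceless part. This ranges over $C(\TT^2;\mathfrak w)$ for a real space $\mathfrak w\subset\mathfrak{sl}(E)$ that acts irreducibly. The complex Lie algebra $\mathfrak s$ generated by $\mathfrak w$ is then nonzero and semisimple. Gauge transformations will take values in its connected group. Let $\mathcal F\subset C(\TT^2;\mathfrak s)$ be the gauge invariant set of those $A$ for which $\bar\partial+A$ has a flat band.

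\emph{Step 1: $\mathcal F$ has a regular point.} If $\mathcal L$ has degree one, then $\mathcal L\oplus\mathcal L^{-1}$ is a smoothly trivial $SL_2$-bundle. It is therefore given by a potential with values in $\mathfrak{sl}_2$. Embed $\mathfrak{sl}_2$ in $\mathfrak s$. The associated bundle with fibre $E$ contains a positive power of $\mathcal L$, so $\mathcal F\ne\emptyset$.

By the proof of part (1), $\mathcal F$ is defined by finitely many holomorphic equations. Let $c$ be maximal such that, near one of its points, $\mathcal F$ lies in a complex submanifold $Y$ of codimension $c$. Restriction to a transversal shows that $c$ is at most the number of equations. We claim that $\mathcal F=Y$ near that point. Otherwise one of the equations is not identically zero on $Y$. In a chart of $Y$, take a derivative of it of lowest order that does not vanish identically on $\mathcal F$. The preceding derivative vanishes on $\mathcal F$ and defines a smooth hypersurface of $Y$ near some point of $\mathcal F$. This contradicts maximality.

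Let $A(t)$ parametrize a small closed ball transversal to $\mathcal F$ at this point. By Brouwer's theorem, every continuous family uniformly close to $A(t)$ meets $\mathcal F$.

\emph{Step 2: approximation.} Call a real subspace $\mathfrak r\subset\mathfrak s$ \emph{reachable} if every compact continuous family in $C(\TT^2;\mathfrak r)$ is a uniform limit of gauge transforms of continuous families in $C(\TT^2;\mathfrak w)$. The gauge transformations are required to be smooth in $x$ and to depend continuously on the parameter in $C^1$. We generate brackets by fast oscillations, as in control theory \cite{KJ}.

Let $\mathfrak r$ be reachable, $X,X'\in\mathfrak r$ and $\theta\in\ZZ^2\setminus0$. Let $A$ be a smooth $\mathfrak r$-valued function and $a$ a smooth real function. Both may depend on the parameter. For a large integer $n$ put $\phi=n\theta\cdot x$, $l=\ell(\theta)$ and
\[
u=\exp\Big(\frac{a\cos\phi}{l\sqrt n}X\Big)\exp\Big(\frac{\sin\phi}{l\sqrt n}X'\Big)\exp\Big(-\frac{a\sin2\phi}{4l^2n}[X,X']\Big).
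\]
Direct differentiation gives
\[
u^{-1}\Big(\bar\partial+A+\frac a{2l}[X,X']\Big)u=\bar\partial+A+\sqrt n\,(X'\cos\phi-aX\sin\phi)+\OO(n^{-1/2}).
\]
Apart from the error, the potential on the right has values in $\mathfrak r$, and $u^{\pm1}$ are uniformly bounded. Hence $\mathfrak r+\RR\,l^{-1}[X,X']$ is reachable. Two independent choices of $\theta$ give $\mathfrak r+\CC[X,X']$. Starting from $\mathfrak w$ and iterating, we find that $[\mathfrak s,\mathfrak s]=\mathfrak s$ is reachable.

\emph{Step 3.} By Step 2 there are a continuous family $U(t)\in\V$ and gauge transformations $u(t)$ that carry the corresponding potentials close to $A(t)$. With the same $u(t)$, this remains true for all families uniformly close to $U(t)$. A partition of unity gives such a family of the form $\sum_{j\le p}\alpha_j(t)U_j$, and small changes of the $U_j$ are allowed. By Step 1, each of these families contains a potential with a flat band.
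\end{proof}

\subsection{Graphene and semiconductors}

\begin{proof}[Proof of Corollary \ref{cor:models}]
By Theorem \ref{thm:main} it suffices to exclude Cauchy--Riemann blocks.

(1) At an energy $\tau\ne0$, all denominators are products of the polynomials $\ell_j\bar\ell_j-\tau^2$. These are irreducible, and $\ell_j$ is not proportional to $\bar\ell_j$. So no block is Cauchy--Riemann.

At zero energy, consider the complex algebra generated by the matrices $P(\xi)^{-1}\iota v$. Since $\alpha\neq0$, the chiral terms generate all block diagonal matrices with two $2\times2$ blocks. If $\lambda\ne0$, the anti-chiral terms have nonzero entries in both off-diagonal blocks, so the algebra is $\CC^{4\times4}$. The $\iota v$ have ranges spanning $\CC^4$ and $P^{-1}$ is injective, so the model is a single irreducible block. Its denominator is divisible by $\ell_1\bar\ell_1$. If $\lambda=0$ there are two blocks, with poles on $\ell_1\ell_2=0$ and on $\bar\ell_1\bar\ell_2=0$. They are Cauchy--Riemann only when $\ell_1$ and $\ell_2$ are proportional.

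(2) Absorb the energy in the $q_j$. They are irreducible over $\RR$, so any two are proportional or coprime. The entries of $g$ are linear combinations of the $1/q_j$. Its least common denominator is thus a nonempty product of some of the $q_j$, and the top degree part of each $q_j$ has two distinct linear factors.
\end{proof}

\appendix
\section{Auxiliary results}\label{sec:aux}

\begin{lemm}\label{lem:dim}
Let $p$ be a nonconstant homogeneous elliptic polynomial, and suppose that $\partial_vp=0$ for some $v\in\CC^d\setminus0$. Then $d=2$ and $p$ is a power of a linear form.
\end{lemm}

\begin{proof}
Write $v=a+ib$ with $a,b$ real. Since $p(v)=0$, ellipticity shows that $a$ and $b$ are independent. We have $p(\xi+sa+tb)=p(\xi+(s+it)a)$, which is a nonconstant polynomial in $s+it$. For each $\xi\in\RR^d$ it vanishes at some real $s,t$, and then $\xi+sa+tb=0$. Hence $d=2$, and $p$ is a homogeneous polynomial on the line $\CC^2/\CC v$.
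\end{proof}

Fix $e\in\RR^d\setminus0$, and normalize irreducible homogeneous elliptic polynomials by $p(e)=1$. For $r\in\R$, let $\pp_pr$ be the polar part at $u=0$ of $u\mapsto r(z+ue)$, regarded as a rational function of $z\in\{p=0\}$. Since $\partial_ep(z)\ne0$ for generic such $z$, it vanishes if and only if $r$ has no pole along $p=0$. A nonzero element of $\R$ is not a polynomial, so $\pp=\bigoplus_p\pp_p$ is injective.

\begin{proof}[Proof of Lemma \ref{lem:sep}]
Suppose, after relabelling, that $F=F_{\rm id}\notin\N_n$. Then
\begin{equation}\label{eq:pp}
(\pp_{p_1}\otimes\dots\otimes\pp_{p_n})F\ne0
\end{equation}
for some $p_1,\dots,p_n$. For $n=1$ the hypothesis reads $2F=0$, so $n\ge2$.

If $d=2$, we can choose the $p_i$ not all equal. Suppose not. Then $\pp^{\otimes n}F=\sum_\ell\pp_\ell^{\otimes n}F$. Contracting all but one factor of $F$ with linear forms that factor through $\pp_\ell$ gives an element with no poles off $\ell=0$. Thus $\pp_\ell^{\otimes n}F\in(\pp\R_\ell)^{\otimes n}$, and injectivity gives $F\in\N_n$, a contradiction.

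\emph{Step 1: a transversal slice.} Let $Y=\RR^{n+1}/\RR(1,\dots,1)$. Let $y_i^\pi\in Y$ be the indicator of $\{\pi(0),\dots,\pi(i-1)\}$, so that $\eta_i^\pi=y_i^\pi\cdot\theta$. For each $\pi$, the vectors $y^\pi_1,\dots,y^\pi_n$ form a basis of $Y$. We omit the superscript when $\pi=\mathrm{id}$. Put
\[
Z=\{p_i(\eta_i)=0\text{ for all }i\},\qquad Y_p=\operatorname{span}\{y_i:p_i=p\}.
\]
If a denominator $p(y\cdot\theta)$ vanishes identically on $Z$, then $y\in Y_p$. This is seen by setting all but one of the $\eta_i$ to zero. Choose a generic $z\in Z$, and restrict the identity to the slice $\eta_i=z_i+u_ie$ near $u=0$. Only denominators that vanish identically on $Z$ vanish at $u=0$. By \eqref{eq:pp}, the Laurent series of $F$ in $u$ contains a monomial all of whose exponents are negative.

\emph{Step 2: $d\ge3$.} Suppose that $p(y\cdot\theta)$ vanishes on $Z$ and that $y$ involves two of the $y_i$. Then the cone $\{p=0\}$ is closed under addition, so $p$ is linear. This contradicts Lemma \ref{lem:dim}. Hence every denominator that vanishes at $u=0$ has $y=\pm y_i$ for some $i$, and is a unit times $u_i$. Only the identity and its reverse contain all of $\pm y_1,\dots,\pm y_n$, so every other term is regular in some $u_i$. The monomial of Step 1 therefore occurs in exactly two equal terms and cannot cancel. This is a contradiction.

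\emph{Step 3: $d=2$.} We use the Laplace transform of cones, as in \cite{BV}. Choose $j$ with $p_j\ne p_{j+1}$, and write $\langle y,u\rangle=\sum x_iu_i$ for $y=\sum x_iy_i$. The term of $\pi$ is a Laurent series in the coordinates $\langle y_i^\pi,u\rangle$. It can contain a monomial with all exponents negative only if every $y_i^\pi$ lies in some $Y_p$. Call such $\pi$ \emph{adapted}.

If $\pi(i)=j$, then $y^\pi_{i+1}-y^\pi_i=y_{j+1}-y_j$, where $y^\pi_0=y^\pi_{n+1}=0$. The two vectors on the right lie in different summands of $Y=\bigoplus Y_p$. For adapted $\pi$ this forces $y_i^\pi=y_j$ or $y_i^\pi=-y_{j+1}$. So, up to reversal, an adapted ordering lists $\{0,\dots,j-1\}$ in some order, then $j$, then the remaining indices.

Identify $Y$ with $\RR^n$ by taking representatives whose $j$th entry is zero. Then $y_i^\pi=\pm1_{S_i}$, where $S_i$ is the side of the $i$th cut of $\pi$ that does not contain $j$. Let $C_\pi$ be the cone generated by these indicators. Its interior consists of the positive vectors that increase strictly as one moves away from $j$ in the order $\pi$. Adapted orderings that are distinct up to reversal therefore have cones with disjoint interiors.

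A Laurent monomial in the $\langle1_{S_i},u\rangle$ is the Laplace transform of a tempered distribution supported in $C_\pi$. If all its exponents are negative, this distribution is a nonzero monomial times the indicator of $C_\pi$. Otherwise it is supported on the boundary. Take the homogeneous part of the identity whose degree in $u$ is that of the monomial of Step 1. It is a finite sum. All the cones lie in the positive orthant, so the corresponding distributions sum to zero. But at generic points of $C_{\rm id}$ only the identity and its reverse contribute, and they give the same nonzero polynomial. This is again a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:alg}]
Let $\mathbb M_\sigma=\End(E_\sigma\oplus F_\sigma)[\xi]$, and write $\mathbf g=(g^\sigma)_\sigma$. In $\bigoplus_\sigma\mathbb M_\sigma$, let $\mathfrak c$ be the algebra spanned by the families $(\iota^\sigma v)_\sigma$ and by the two projections $\Pi_E$, $\Pi_F$. Let $\mathfrak a$ be generated by $\mathfrak c$ and the polynomials $\lambda\mathbf g:=\lambda[\mathbf g(\xi+\eta)]$, where $\lambda$ is a functional on $\R$. Let $\mathfrak j\subset\mathfrak a$ be spanned by
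\[
\Lambda\big[c_n\mathbf g(\xi+\eta_n)\cdots c_1\mathbf g(\xi+\eta_1)c_0\big],\qquad n\ge1,\quad c_i\in\mathfrak c,\quad\Lambda|_{\N_n}=0.
\]
Then $\mathfrak b=\Pi_F\,\mathfrak j\,\Pi_E$. The space $\mathfrak j$ is a two-sided ideal, since $\lambda\otimes\Lambda$ and $\Lambda\otimes\lambda$ vanish on $\N_{n+1}$.

Call a space \emph{stable} if it is preserved by differentiation in $\xi$, and hence by translations. A $\xi$-derivative of a word equals the sum of its $\eta_i$-derivatives, and that operation preserves $\N_n$. So $\mathfrak a$ and $\mathfrak j$ are stable. The only stable ideals of $\mathbb M_\sigma$ are $0$ and $\mathbb M_\sigma$, because a nonzero one contains a nonzero constant matrix.

\emph{Step 1: $\mathfrak a$ projects onto each $\mathbb M_\sigma$.} It suffices to treat $\sigma=1$. Let $\mathfrak a_1$ be the projection, and put $\mathsf M=\End(E\oplus F)$. The matrices $(\lambda g)(0)$ have the same span as the values of $g$. By irreducibility and Burnside's theorem, evaluation at $0$ maps $\mathfrak a_1$ onto $\mathsf M$.

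The differentials $da(0)$ of those $a\in\mathfrak a_1$ with $a(0)=0$ form an $\mathsf M$-bimodule. It therefore equals $\mathsf M\otimes L$ for some $L\subset(\CC^d)^*$. Suppose that $L$ annihilates a vector $v\ne0$. Then $a(0)\mapsto\partial_va(0)$ is a well defined derivation of $\mathsf M$, so it equals $[X,\cdot\,]$ for some $X$. By translation invariance, $\partial_va=[X,a]$ for all $a\in\mathfrak a_1$. Hence $\partial_vg=[X,g]$ and
\[
g(\xi+tv)=e^{tX}g(\xi)e^{-tX}.
\]
The least common denominator of $g$ is then invariant under translation by $\CC v$. It is nonconstant, since $g\neq0$. By Lemma \ref{lem:dim} the block is Cauchy--Riemann, contrary to assumption. Thus $L=(\CC^d)^*$.

By \cite{Fo,Ra}, there is a multilinear noncommutative polynomial $\mathsf p$ whose values on $\mathsf M$ are scalar matrices, not all zero. Let $\mathsf p(m_1,\dots,m_s)=1$. Given a linear form $l$, choose $a_i\in\mathfrak a_1$ with $a_1=l(\xi)m_1+\OO(|\xi|^2)$ and $a_i(0)=m_i$ for $i>1$. Then $\mathsf p(a_1,\dots,a_s)=l(\xi)+\OO(|\xi|^2)$, and this belongs to the stable unital algebra $\mathfrak z$ of scalar elements of $\mathfrak a_1$.

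Choose coordinates $(\xi',\xi'')$ such that $\xi'$ is a basis of the linear forms in $\mathfrak z$. An element of $\mathfrak z\setminus\CC[\xi']$ of least degree would have all its first derivatives in $\CC[\xi']$. It would therefore be the sum of an element of $\CC[\xi']$ and a nonzero linear form in $\xi''$, which is impossible. So $\mathfrak z=\CC[\xi']$, and the previous paragraph shows that $\mathfrak z=\CC[\xi]$. Taylor's formula $a(0)=\sum_\nu(-\xi)^\nu\partial^\nu a(\xi)/\nu!$ now gives $\mathsf M\subset\mathfrak a_1$. Hence $\mathfrak a_1=\mathbb M_1$.

\emph{Step 2: $\mathfrak j$ projects onto $\mathbb M_1$.} The projection is a stable ideal, so it suffices to show that it is nonzero. For $d\ge3$ it contains every $\lambda g$.

For $d=2$, the top degree part of the least common denominator of $g$ has two distinct linear factors $\ell,\ell'$. We claim that some homogeneous term of $g$ at infinity has a pole along $\ell=0$. Take coordinates in which $\ell$ is the first one. If the claim failed, the rational function $g(u/t,1/t)$ would have entries in $\CC[[u,t]]$, and so would be regular at the origin. But its polar curve passes through the origin.

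There is thus a functional $\lambda$ that vanishes on $\R_{\ell''}$ for all $\ell''\ne\ell$ and has $\lambda g\ne0$. Choose $\lambda'$ in the same way for $\ell'$. Then $(\lambda\mathbf g)\,\mathfrak a\,(\lambda'\mathbf g)\subset\mathfrak j$, and its projection $(\lambda g)\mathbb M_1(\lambda'g)$ is nonzero.

\emph{Step 3: separation of the conjugates.} By Step 1, the kernels $\mathfrak k_\sigma$ of the maps $\mathfrak a\to\mathbb M_\sigma$ are maximal stable ideals. Let $I=\{\sigma:\mathfrak k_\sigma=\mathfrak k_1\}$. For $\sigma\notin I$, the ideal $\mathfrak k_\sigma$ projects onto $\mathbb M_1$. The product $\mathfrak j\prod_{\sigma\notin I}\mathfrak k_\sigma\subset\mathfrak j$ therefore projects onto $\mathbb M_1$, and to zero in $\mathbb M_\sigma$ for $\sigma\notin I$.

For $\sigma\in I$ we obtain an isomorphism $\mathbb M_1\to\mathbb M_\sigma$ that commutes with derivatives and preserves $\Pi_E$ and $\Pi_F$. It maps constants to constants. On them it is induced by identifications $E\simeq E_\sigma$ and $F\simeq F_\sigma$. It maps $\xi_j$ to a central element with the same derivatives, that is, to $\xi_j+\kappa_{\sigma,j}$. It is therefore the map $a(\xi)\mapsto a(\xi+\kappa_\sigma)$. Applying it to the generators gives the first claim of the lemma. Multiplying the above product by $\Pi_F$ on the left and by $\Pi_E$ on the right gives the second.
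\end{proof}

\end{document}
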